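# A short proof of the Xu–Zhang volume comparison theorem for Caffarelli–Kohn–Nirenberg inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhang proved that a sequence of $L^2$-Caffarelli–Kohn–Nirenberg inequalities on a metric measure space forces a reverse Bishop–Gromov inequality. Their proof rests on Bernstein's theorem on completely monotone functions. We give a direct proof: each inequality makes one explicit function monotone, and the volume ratio is a limit of finite positive combinations of these functions. The only tools are the exponential series and dominated convergence. We also give a short proof of their rigidity theorem, without needle decomposition or any non-branching assumption, and we remove the integrability hypothesis from the comparison theorem.

## 1. Introduction

Let $(X,d)$ be a complete separable metric space. Let $m$ be a Radon measure on $X$ that has full support and is finite on bounded sets. Fix $x_0\in X$ and write

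$$|x|=d(x,x_0),\qquad B_r=\{|x|<r\},\qquad dm^\ell=|x|^{2\ell}\,dm .$$

Let $\operatorname{lip}u(x)=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$, taken to be $0$ at isolated points. Given $C>0$ and $k\in\mathbb N=\{0,1,2,\dots\}$, we say that $(\mathrm{CKN}_k)$ holds if

$$\Big(\int |x|^{2k}(\operatorname{lip}u)^2\,dm\Big)\Big(\int |x|^{2k+2}u^2\,dm\Big)\ \ge\ (C+k)^2\Big(\int |x|^{2k}u^2\,dm\Big)^2$$

for every Lipschitz function $u$ with bounded support. On $\mathbb R^N$ these inequalities hold with the sharp value $C=N/2$ [1]. We also use the condition

$$\int e^{-\lambda|x|^2}\,dm<\infty\qquad\text{for all }\lambda>0. \tag{G}$$

The main theorem of Xu and Zhang is the following.

**Theorem 1** ([9, Theorem 1.1]). *Assume (G), and assume that $(\mathrm{CKN}_k)$ holds for all $k\in\mathbb N$ with the same $C>0$. Then for every $\ell\in\mathbb N$ the function*

$$r\longmapsto \frac{m^\ell(B_r)}{r^{2(C+\ell)}}$$

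*is non-decreasing on $(0,\infty)$.*

### The previous proof

To my knowledge, the only previous proof is the one in [9]. It tests the inequalities on Gaussians, and in addition it takes five steps:

1. It uses the layer-cake formula to express $P(\lambda)=\int e^{-2\lambda|x|^2}dm$ through the Laplace transform of the volume function.
2. It uses a growth estimate and a Stieltjes integration by parts to write $-P'-CP/\lambda$ as the Laplace transform of a signed measure.
3. It computes all derivatives of this function and proves by induction that their signs alternate.
4. It applies Bernstein's theorem and uniqueness of Laplace transforms to conclude that the signed measure is non-negative.
5. It recovers the volume ratio by a second Stieltjes integration by parts.

### What is new

Section 2 is a complete proof of Theorem 1. It keeps the Gaussian test and replaces all five steps by the identity (2) and the elementary estimate (3). The same proof gives the $L^p$ version [9, Theorem 1.6].

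Sections 3 and 4 are not needed for Theorem 1. They prove two further results by the same method.

- **Theorem 2** is the rigidity theorem [9, Theorem 1.4] without the assumption that the space is essentially non-branching.
- **Theorem 3** shows that Theorem 1 holds without (G), and that it suffices to assume $(\mathrm{CKN}_k)$ for $k=0$ and infinitely many other $k$. It also strengthens the conclusion: $m(B_r)$ is a convex function of $r^{2C}$. This conclusion is optimal.

### Sources of the ideas

The Gaussian test comes from [9] and appears earlier in [6, 4]. The Poisson sums $\varphi_n$ below are the kernels of the classical real inversion formula for Laplace transforms [2, Section VII.6], and (3) is the usual Chernoff bound for them. Klartag and Lehec [5] used such sums to transfer log-concavity from sequences to measures. The observation made here is that, after multiplication by the right power of $r$, *each term* of the integrated sum is monotone in $r$. No result from these sources is assumed.

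## 2. Proof of Theorem 1

Put

$$M_k(\lambda)=\int |x|^{2k}e^{-\lambda|x|^2}\,dm\qquad(\lambda>0).$$

For $\lambda\ge a>0$, the integrand is at most a constant multiple of $e^{-a|x|^2/2}$. So (G) and dominated convergence show that $M_k$ is finite and $M_k'=-M_{k+1}$.

**Step 1: each inequality gives a monotone function.** Let $g=e^{-\lambda|x|^2/2}$ and $\varepsilon>0$. The function $u=(g-\varepsilon)_+$ is Lipschitz with bounded support, and it satisfies $0\le u\le g$ and $\operatorname{lip}u\le\lambda|x|g$. Hence the left side of $(\mathrm{CKN}_k)$ is at most $\lambda^2M_{k+1}(\lambda)^2$. Letting $\varepsilon\downarrow0$ on the right side gives $\lambda M_{k+1}\ge(C+k)M_k$. Since $M_k'=-M_{k+1}$, this says that

$$\lambda^{C+k}M_k(\lambda)\ \text{ is non-increasing in }\lambda. \tag{1}$$

**Step 2: add these functions.** For $n\ge1$ and $s\ge0$ let

$$\varphi_n(s)=e^{-ns}\sum_{j=0}^{n-1}\frac{(ns)^j}{j!}.$$

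With $\lambda=n/r^2$, the definitions give

$$\frac{1}{r^{2(C+\ell)}}\int\varphi_n\Big(\frac{|x|^2}{r^2}\Big)\,dm^\ell=\frac1{n^{C+\ell}}\sum_{j=0}^{n-1}\frac{\lambda^{C+\ell+j}M_{\ell+j}(\lambda)}{j!}. \tag{2}$$

By (1), every term on the right is non-decreasing in $r$. Hence so is the left side.

**Step 3: let $n\to\infty$.** Let $\chi$ be the indicator function of $[0,1)$. By the exponential series, $|\varphi_n(s)-\chi(s)|$ is the sum of $e^{-ns}(ns)^j/j!$ over $j<n$ if $s\ge1$, and over $j\ge n$ if $s<1$. In both cases $s^j\le s^n$ in every term. Therefore

$$|\varphi_n(s)-\chi(s)|\ \le\ e^{-ns}s^n\sum_{j\ge0}\frac{n^j}{j!}\ =\ (se^{1-s})^n. \tag{3}$$

We have $se^{1-s}\le1$, with equality only at $s=1$. For $s=|x|^2/r^2$, the function $se^{1-s}$ is $m^\ell$-integrable, because $M_{\ell+1}(r^{-2})<\infty$. By dominated convergence, the left side of (2) tends to $m^\ell(B_r)/r^{2(C+\ell)}$ whenever the sphere $\{|x|=r\}$ has measure zero.

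This excludes only countably many $r$, so the volume ratio is non-decreasing outside a countable set. The ratio is left-continuous, since the balls are open. It is therefore non-decreasing on all of $(0,\infty)$. ∎

**The $L^p$ version.** Let $1<p<\infty$ and $q=p/(p-1)$. Replace $|x|^2$ by $|x|^q$ in (G) and in the definitions of $m^\ell$ and $M_k$. In [9, Theorem 1.6], the inequalities $(\mathrm{CKN}_k)$ are replaced by

$$\Big(\int|x|^{qk}(\operatorname{lip}u)^p\,dm\Big)\Big(\int|x|^{q(k+1)}|u|^p\,dm\Big)^{p-1}\ge\Big(\frac{C+k}{p-1}\int|x|^{qk}|u|^p\,dm\Big)^p .$$

Take $g=e^{-\lambda|x|^q/p}$ in Step 1. Then $\operatorname{lip}u\le\lambda|x|^{q-1}g/(p-1)$, and $(q-1)p=q$. So the left side is at most $(\lambda M_{k+1}/(p-1))^p$, and (1) follows again. Steps 2 and 3, with $|x|^q$ and $r^q$ in place of $|x|^2$ and $r^2$, show that $m^\ell(B_r)/r^{q(C+\ell)}$ is non-decreasing. This is the conclusion of that theorem.

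## 3. Rigidity without needle decomposition

As in [9], we use Ohta's measure contraction property $\mathrm{MCP}(0,N)$ [7]. We need only its defining condition for balls, stated here with time reversed and without normalising the measure. Write $e_t(\gamma)=\gamma_t$. For every base point $x_0$ and every $R>0$, there is a finite measure $\pi$ on the constant-speed geodesics $\gamma:[0,1]\to X$ with $\gamma_0=x_0$ such that

$$(e_1)_\#\pi=m|_{B_R},\qquad t^N(e_t)_\#\pi\le m\quad(0<t\le1). \tag{4}$$

Along these geodesics, $|\gamma_t|=t|\gamma_1|$.

**Theorem 2.** *Let $(X,d,m)$ satisfy $\mathrm{MCP}(0,N)$, where $1<N<\infty$, and have more than one point. Fix $x_0\in X$ and let $C=N/2$. The following are equivalent.*

- (a) *$(\mathrm{CKN}_k)$ holds for some $k\in\mathbb N$.*
- (b) *For every $k\in\mathbb N$, $(\mathrm{CKN}_k)$ holds and its constant is sharp.*
- (c) *$X$ is an $N$-volume cone with vertex $x_0$, that is, $m(B_r)/r^N$ is constant.*

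For essentially non-branching spaces this is [9, Theorem 1.4], whose case $k=0$ is due to Han and Xu [4]. Both proofs use needle decomposition. Excluding the one-point space loses nothing, since it is not a volume cone and the constant $(N/2+k)^2$ is never sharp on it.

The observation that contraction on a volume cone fills the smaller ball appears in [4]. Differentiating along a contraction is familiar from proofs of Laplacian comparison, for example in [3].

*Proof.* For $0<t\le1$, define a measure on $[0,\infty)$ by

$$\nu_t(E)=t^N m(\{x:t|x|\in E\}).$$

Evaluating (4) on $\{|x|\in E\}$ and letting $R\to\infty$ gives

$$\nu_t\le\nu_1. \tag{5}$$

Taking $E=[0,1)$ and $t=1/r$ gives $m(B_r)\le r^Nm(B_1)$ for $r\ge1$. So (G) holds.

We also have $m(\{x_0\})=0$. Indeed, apply (5) at another base point $y\neq x_0$. Each sphere about $y$ of radius $t\,d(y,x_0)$, with $\frac12\le t\le1$, has measure at least $2^{-N}m(\{x_0\})$. These infinitely many disjoint spheres lie in a ball of finite measure.

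**(a) ⇒ (c).** Let $f(\rho)=\rho^{2k}e^{-\rho^2}$. The proof of (1) used only (G) and the single inequality $(\mathrm{CKN}_k)$. Therefore

$$\int f\,d\nu_t=t^{N+2k}M_k(t^2)\ \ge\ M_k(1)=\int f\,d\nu_1 .$$

These integrals are finite, $f>0$ on $(0,\infty)$, and neither measure charges $0$. So (5) forces $\nu_t=\nu_1$. Evaluating on $[0,tr)$ gives $t^Nm(B_r)=m(B_{tr})$, which is (c).

**(c) ⇒ (b).** Let $u$ be Lipschitz with support in $B_{R/2}$, and take $\pi$ as in (4). The measure $t^N(e_t)_\#\pi$ is at most $m$, is concentrated on $B_{tR}$, and has total mass $t^Nm(B_R)=m(B_{tR})$. It therefore equals $m|_{B_{tR}}$. Hence, for $\frac12\le t\le1$,

$$\int|\gamma_1|^{2k}u(\gamma_t)^2\,d\pi=t^{-N-2k}\int|x|^{2k}u^2\,dm .$$

Subtract the same identity at $t=1$, divide by $1-t$, and let $t\uparrow1$. Since $d(\gamma_t,\gamma_1)=(1-t)|\gamma_1|$, the quotients $(u(\gamma_t)^2-u(\gamma_1)^2)/(1-t)$ are uniformly bounded. Their upper limit is at most $2|\gamma_1|\,|u(\gamma_1)|\operatorname{lip}u(\gamma_1)$. The reverse Fatou lemma gives

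$$(N+2k)\int|x|^{2k}u^2\,dm\le2\int|x|^{2k+1}|u|\operatorname{lip}u\,dm .$$

The Cauchy–Schwarz inequality now yields $(\mathrm{CKN}_k)$.

By (c), $\nu_1$ is a positive multiple of $\rho^{N-1}d\rho$, so $M_k(\lambda)$ is a positive multiple of $\lambda^{-N/2-k}$. Thus (1) fails for every $C>N/2$, which proves sharpness.

The implication (b) ⇒ (a) is trivial. ∎

## 4. Weaker hypotheses and the optimal conclusion

If we keep $\varepsilon$ positive in Step 1, the argument takes place in a bounded set, at the cost of an exponentially small error.

**Theorem 3.** *Suppose that $(\mathrm{CKN}_k)$ holds with the same $C>0$ for infinitely many $k\in\mathbb N$. Condition (G) is not assumed.*

1. *For every $\ell\in\mathbb N$, $m^\ell(B_r)$ is a convex function of $r^{2(C+\ell)}\in(0,\infty)$.*
2. *The ratio $m^\ell(B_r)/r^{2(C+\ell)}$ is non-decreasing for every $\ell\ge1$. For $\ell=0$ it is non-decreasing if and only if $m(\{x_0\})=0$.*
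3. *If $(\mathrm{CKN}_0)$ holds, then $m(\{x_0\})=0$.*

Xu and Zhang showed that $(\mathrm{CKN}_0)$ cannot be dropped from Theorem 1, by adding an atom at the origin of $\mathbb R^N$ [9, Section 3.5]. Theorem 3 shows that an atom at $x_0$ is the only obstruction.

*Proof.* **Part 1.** For $k\ge\ell$, the inequality $(\mathrm{CKN}_k)$ for $m$ is $(\mathrm{CKN}_{k-\ell})$ for $m^\ell$, with $C+\ell$ in place of $C$. The argument below does not use full support, so we may assume $\ell=0$.

Fix $R>0$ and let $K=\{|x|\le2R\}$. In this proof, $M_k$ denotes the integral over $K$ only. Let $n\ge1$ be an index for which $(\mathrm{CKN}_n)$ holds, and let $\lambda\ge n/R^2$.

Use the test function $u=(g-\varepsilon)_+$ of Step 1, with $\varepsilon=e^{-2\lambda R^2}\le e^{-2n}$. Both $u$ and $\operatorname{lip}u$ vanish outside $K$, and $u^2\ge g^2-2\varepsilon g$ on $K$. Thus $(\mathrm{CKN}_n)$ gives

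$$(C+n)M_n-\lambda M_{n+1}\ \le\ 2\varepsilon(C+n)\int_K|x|^{2n}g\,dm\ \le\ \frac{n!\,\delta_n}{\lambda^n},$$

where $\delta_n=2(C+n)(2e^{-2})^nm(K)$. The last inequality uses $y^ne^{-y/2}\le2^nn!$ with $y=\lambda|x|^2$. It follows that

$$H_n(\lambda)=\frac{\lambda^{C+n}M_n(\lambda)}{n!}-\frac{\delta_n}{C}\lambda^C$$

is non-increasing for $\lambda\ge n/R^2$.

For $0<r\le R$, put $v=r^{2C}$, $\lambda=n/r^2$ and

$$W_n(v)=\int_K\varphi_n\Big(\frac{|x|^2}{r^2}\Big)\,dm-\frac{n\delta_n}{C^2}\log v .$$

The derivative of $\varphi_n$ telescopes, giving $-s\varphi_n'(s)=e^{-ns}(ns)^n/(n-1)!$. Since $1/v=(\lambda/n)^C$, we obtain

$$W_n'(v)=\frac{\lambda^nM_n(\lambda)}{Cv\,(n-1)!}-\frac{n\delta_n}{C^2v}=\frac{n^{1-C}}{C}\,H_n(\lambda).$$

As $v$ increases, $\lambda$ decreases. So $W_n$ is convex on $(0,R^{2C}]$.

Now let $n\to\infty$ through the admissible indices. We have $n\delta_n\to0$ and $m(K)<\infty$. By (3) and bounded convergence, $W_n(r^{2C})\to m(B_r)$ for all but countably many $r\le R$. The three-point convexity inequality passes to the limit at these radii, and it extends to all radii in $(0,R]$ by left-continuity. Since $R$ is arbitrary, Part 1 follows.

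**Part 2.** Write $m^\ell(B_r)=W(r^{2(C+\ell)})$. Then $W$ is convex, and $W(0+)=m^\ell(\{x_0\})$, which is $0$ when $\ell\ge1$. If $W(0+)=0$, convexity makes $W(v)/v$ non-decreasing. If $W(0+)>0$, then $W(v)/v\to\infty$ as $v\downarrow0$, so the ratio is not non-decreasing.

**Part 3.** Apply $(\mathrm{CKN}_0)$ to $u=(\varepsilon-|x|)_+$ and divide by $\varepsilon^4$. This gives

$$C^2m(\{x_0\})^2\le m(B_{2\varepsilon})\,m(B_\varepsilon\setminus\{x_0\}).$$

The right side tends to $0$ as $\varepsilon\downarrow0$. ∎

The next proposition shows that the full sequence of inequalities imposes no further restriction on the function $r\mapsto m(B_r)$.

**Proposition 4.** *Let $C>0$. Let $W:[0,\infty)\to[0,\infty)$ be convex, with $W(0)=0$ and $W>0$ on $(0,\infty)$. Then there is a space satisfying $(\mathrm{CKN}_k)$ for all $k\in\mathbb N$ in which $m(B_r)=W(r^{2C})$ for all $r>0$.*

*Proof.* Take $X=[0,\infty)$, $x_0=0$ and $dm=2Cr^{2C-1}h(r)\,dr$, where $h(r)$ is the right derivative of $W$ at $r^{2C}$. On $(0,\infty)$ the function $h$ is positive and non-decreasing, and $m(B_r)=W(r^{2C})$.

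Let $u$ be Lipschitz with bounded support, and put $w=r^{2(C+k)}u^2$. For every $a\ge0$ we have $\int_a^\infty w'\,dr=-w(a)\le0$. Each set $\{h>y\}$ is a half-line or is empty, so Fubini's theorem gives

$$\int_0^\infty w'h\,dr=\int_0^\infty\!\!\int_{\{h>y\}}w'\,dr\,dy\le0 .$$

Expanding $w'$, we obtain

$$(C+k)\int r^{2k}u^2\,dm\le\int r^{2k+1}|u|\,|u'|\,dm .$$

Since $|u'|=\operatorname{lip}u$ almost everywhere, the Cauchy–Schwarz inequality gives $(\mathrm{CKN}_k)$. ∎

This is the classical integration-by-parts proof of the uncertainty principle [8], with a monotone weight. For $W(v)=\exp(e^v)-e$ the resulting space violates (G), so Theorem 3 covers spaces to which Theorem 1 does not apply.

## References

[1] F. Catrina and D. G. Costa, *Sharp weighted-norm inequalities for functions with compact support in $\mathbb R^N\setminus\{0\}$*, J. Differential Equations 246 (2009), 164–182.

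[2] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[3] N. Gigli, *On the differential structure of metric measure spaces and applications*, Mem. Amer. Math. Soc. 236 (2015), no. 1113.

[4] B.-X. Han and Z.-F. Xu, *Sharp uncertainty principles on metric measure spaces*, Calc. Var. Partial Differential Equations 63 (2024), Paper No. 104; arXiv:2309.00847.

[5] B. Klartag and J. Lehec, *Poisson processes and a log-concave Bernstein theorem*, arXiv:1802.04176.

[6] A. Kristály, *Sharp uncertainty principles on Riemannian manifolds: the influence of curvature*, J. Math. Pures Appl. 119 (2018), 326–346.

[7] S. Ohta, *On the measure contraction property of metric measure spaces*, Comment. Math. Helv. 82 (2007), 805–828.

[8] H. Weyl, *The Theory of Groups and Quantum Mechanics*, Methuen, 1931.

[9] Z.-F. Xu and Y. Zhang, *$L^2$-Caffarelli–Kohn–Nirenberg inequalities on metric measure spaces*, arXiv:2602.06853 (2026).
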